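\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\amp}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Cloc}{C^\infty_{\mathrm{loc}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{remark}{{\sc Remark}}
\numberwithin{equation}{section}

\title[Schr\"odinger operators near the caustic]{Scaling limits of spectral projections of Schr\"odinger operators around the caustic}
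\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\widehat H_\hbar=-\frac{\hbar^2}{2}\Delta+V$ on $\R^d$, with $V$ smooth and bounded below, and let $x_0$ be a regular point of the caustic $\{V=E\}$. We find the scaling asymptotics, in an $\hbar^{2/3}$-neighborhood of $x_0$, of the spectral projections onto sharp energy windows of length comparable to $\hbar$. No assumption is made on the classical dynamics. The Airy kernel obtained by Hanin, Zelditch and Zhou for the isotropic oscillator is the limit for all windows if and only if the orbit starting from rest at $x_0$ has no focal return. At a focal point the spectrum seen from $x_0$ splits into clusters, whose kernels alternate between two twisted Airy kernels. We classify these kernels and show that all of them occur. The remainder estimates cannot be improved in general; for the isotropic oscillator they replace $O(\hbar^{1/3})$ by $O(\hbar^{2/3})$. We also obtain the second term in the pointwise Weyl law at the caustic, and the limiting nodal density of random waves.
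\end{abstract}

\maketitle

\section{Introduction}

We study the spectral projections of the Schr\"odinger operator
\begin{equation}\label{H}
\widehat H_\hbar=-\frac{\hbar^2}{2}\Delta+V(x)\qquad\text{on } L^2(\R^d),\quad d\ge2,
\end{equation}
near the caustic $\ccal_E=\{V=E\}$, which separates the allowed region from the forbidden one. The potential is real, smooth and bounded below. Fix $x_0\in\ccal_E$ with $\nabla V(x_0)\neq0$. After rotating the coordinates and dividing \eqref{H} by $|\nabla V(x_0)|$, which rescales $\hbar$, we may assume
\[\nabla V(x_0)=e_1=(1,0,\dots,0).\]
For a bounded Borel set $I\subset\R$, the projection onto the energies $E+\hbar I$ has a smooth kernel. We rescale it around $x_0$:
\begin{equation}\label{K}
K_{\hbar,I}(u,v):=\hbar^{\frac{2d-1}{3}}\,\one_{E+\hbar I}(\widehat H_\hbar)\big(x_0+\hbar^{2/3}u,\;x_0+\hbar^{2/3}v\big).
\end{equation}
Write $u=(u_1,u')$, and for $q\in\R^{d-1}$ put
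\begin{gather*}
\psi_q(u):=2^{1/3}(2\pi)^{-\frac{d-1}{2}}\Ai\big(2^{1/3}(u_1+|q|^2/2)\big)\,e^{i\lan q,u'\ran},\\
\Pi_0(u,v):=\int_{\R^{d-1}}\psi_q(u)\overline{\psi_q(v)}\,dq .
\end{gather*}

Hanin, Zelditch and Zhou \cite[Theorem 1.1]{HZZ} proved that when $V=|x|^2/2$ and $E=1/2$ is an eigenvalue, the rescaled eigenspace projection $K_{\hbar,\{0\}}$ equals $\Pi_0$ up to an error $O(\hbar^{1/3})$. Their proof rests on Mehler's formula. They expected the asymptotics to persist for other potentials once eigenspaces are replaced by short spectral intervals; the question of universality is raised again in \cite{Ze}.

For the full projection $\one_{(-\infty,E]}(\widehat H_\hbar)$, universality was proved by Deleporte and Lambert \cite[Theorem II.2]{DL}, with a remainder of relative order $\hbar^{1/3}$. Ivrii \cite{I1} had obtained the same order of remainder on the diagonal; see also \cite{I2}. This remainder is exactly as large as the projection onto a window of length $\hbar$, so these results bound \eqref{K} but do not give its limit. Hanin and Zelditch \cite{HZ} treat general potentials at the energy scale $\hbar$, but for Wigner functions and smoothed windows.

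We determine the asymptotics of \eqref{K} at every regular point of the caustic. They depend on a single classical orbit. Let $\Phi^t$ be the Hamiltonian flow of $|\xi|^2/2+V(x)$, and write
\[\Phi^t(x_0,\eta)=(x(t,\eta),\xi(t,\eta)),\qquad B(t):=\pa_\eta x(t,0).\]

\begin{defn}
A real number $t$ is a \emph{return time} if $\Phi^t(x_0,0)=(x_0,0)$. It is a \emph{focal time} if in addition the $d\times d$ matrix $B(t)$ is zero. The point $x_0$ is \emph{focal} if it has a nonzero focal time.
\end{defn}

Since $(x_0,0)$ is not an equilibrium, the return times form a discrete subgroup of $\R$. The focal times are those for which $d\Phi^t$ preserves the vertical subspace, so they also form a subgroup. If $x_0$ is focal, let $T$ be the least positive focal time. Let $S=\int_0^T|\xi(t,0)|^2dt>0$ be the action and $\nu$ the Maslov index of the orbit (see Lemma \ref{FIO}), and put
\begin{equation}\label{lattice}
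\theta:=\frac S\hbar-\frac{\pi\nu}{2},\qquad \lambda_k:=\frac{\pi k-\theta}{T},\qquad I_k:=\Big[\lambda_k-\frac{\pi}{2T},\,\lambda_k+\frac{\pi}{2T}\Big),\quad k\in\Z .
\end{equation}
Let $r\geq1$ be the least rank of $B(t)$ over the return times that are not focal, with $r=\infty$ if there are none, and let
\[\kappa:=\min\{2/3,\;r/6\}.\]
Finally, call a pair $(R,\gamma)$ \emph{admissible} if $R$ is a linear map of $\R^{d-1}$ with $R^2=\mathrm{Id}$ and $\gamma$ is a real cubic form with $\gamma(Rq)=-\gamma(q)$. To such a pair we attach the \emph{twisted Airy kernel}
\begin{equation}\label{twisted}
\Pi_{R,\gamma}(u,v):=\int_{\R^{d-1}}e^{i\gamma(q)}\,\psi_{Rq}(u)\,\overline{\psi_q(v)}\,dq .
\end{equation}

\begin{theo}\label{MAIN}
Fix $C>0$. The following asymptotics hold in $\Cloc(\R^d\times\R^d)$ as $\hbar\to0$.

\smallskip
\noindent{\rm(a)} Suppose that $x_0$ is not focal. Then
\begin{equation}\label{maina}
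K_{\hbar,[a,b]}(u,v)=(b-a)\,\Pi_0(u,v)+o(1)
\end{equation}
uniformly for $-C\le a<b\le C$. More generally, $K_{\hbar,\lambda+[a,b]}(u+\sigma e_1,v+\sigma e_1)$ has the same asymptotics, uniformly for $\sigma=\hbar^{1/3}\lambda\in[-C,C]$.

\smallskip
\noindent{\rm(b)} Suppose that $x_0$ is focal. There are an admissible pair $(R,\gamma)$ and a vector $n$ with $n_1=1$, given by \eqref{Dc} and \eqref{Rgamma} in terms of the $2$-jet of $\Phi^T$, such that
\begin{equation}\label{mainb}
K_{\hbar,I_k}(u+\sigma_kn,\,v+\sigma_kn)=\frac\pi T\Big(\Pi_0(u,v)+(-1)^k\,\Pi_{R,\gamma}(u,v)\Big)+O(\hbar^\kappa)
\end{equation}
uniformly for $\sigma_k:=\hbar^{1/3}\lambda_k\in[-C,C]$. Moreover, for each $\delta>0$ we have $K_{\hbar,I}=O(\hbar^\infty)$, uniformly over Borel sets $I\subset[-C\hbar^{-1/3},C\hbar^{-1/3}]$ at distance at least $\hbar^{1/3-\delta}$ from $\{\lambda_k\}$.

\smallskip
\noindent{\rm(c)} Every admissible pair arises in {\rm(b)} from some smooth potential tending to $+\infty$ at infinity. Distinct pairs give distinct kernels.
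\end{theo}

\begin{remark}
For the isotropic oscillator, $T=2\pi$, $r=\infty$ and $\Pi_{R,\gamma}=\Pi_0$, and the eigenvalues are among the numbers $E+\hbar\lambda_k$ with $k$ even. So \eqref{mainb} contains the theorem of \cite{HZZ}, with $O(\hbar^{1/3})$ improved to $O(\hbar^{2/3})$. Up to the factor $2\pi/T$, the same kernel and remainder occur for any $V$ such that $R=\mathrm{Id}$ and $T$ is the least positive return time. Only one orbit needs to be periodic.
\end{remark}

\begin{remark}
Part {\rm(a)} applies whenever the orbit of $(x_0,0)$ is not periodic. It also applies to many periodic orbits. Indeed, Lemma \ref{INV} shows that at a focal point all eigenvalues of $d\Phi^T$ are $\pm1$, so one Floquet multiplier that is not a root of unity rules out focality. (See \cite{Be} for the genericity of non-degenerate orbits.) For an oscillator with frequencies $\omega_j$ we have $B(t)=\diag(\omega_j^{-1}\sin\omega_jt)$. Hence no point is focal if two frequencies are incommensurate.
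\end{remark}

The expectation of \cite{HZZ} is thus correct in the following exact form.

\begin{cor}\label{CRIT}
The limit \eqref{maina} holds for all $a<b$ if and only if $x_0$ is not focal. At every regular point of the caustic, $(b-a)^{-1}K_{\hbar,[a,b]}\to\Pi_0$ whenever $b-a\to\infty$ and $a,b=o(\hbar^{-1/3})$.
\end{cor}

The argument for a non-periodic orbit follows the classical scheme of Duistermaat and Guillemin \cite{DG}. For the Laplacian on a compact manifold it gives the scaling limit at points that are not self-focal \cite{CH}. Safarov \cite{Sa} described the second term at self-focal points by means of a unitary operator on the looping directions, and clusters for periodic flows go back to \cite{W,CdV}. Our operator $J$ below is an analogue of Safarov's. On the caustic, however, the sphere of directions shrinks to a point. As a result $J$ depends on the $2$-jet of the flow, and time reversal forces it to be an involution. We know of no earlier form of Theorem \ref{MAIN}(b),(c), or of the criterion in Corollary \ref{CRIT}. We do not treat critical points of $V$, or the wider annuli around $\ccal_E$ also considered in \cite{HZZ}.

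\subsection{Optimality of the remainders}

\begin{theo}\label{SHARP}
{\rm(a)} For the isotropic oscillator, the remainder in \eqref{mainb} is not $o(\hbar^{2/3})$.

\noindent{\rm(b)} For each $r\in\{1,2,3\}$ there is an oscillator in dimension $r+1$, with this value of $r$, for which the remainder in \eqref{mainb} is not $o(\hbar^{r/6})$ uniformly in $|\sigma_k|\le1$.

\noindent{\rm(c)} For every positive function $\varrho(\hbar)\to0$ there is an oscillator with a non-focal point at which the remainder in \eqref{maina} is not $O(\varrho(\hbar))$ uniformly in $0\le a<b\le2$.
\end{theo}

\subsection{The second term in the Weyl law at the caustic}
The limit kernel of \cite{DL}, derived earlier in the physics literature \cite{DLMS}, is in our normalization
\[K_{\rm edge}(u,v):=\int_0^\infty\Pi_0(u+se_1,v+se_1)\,ds .\]
The next result identifies the $O(\hbar^{1/3})$ remainder of \cite{DL}.

\begin{theo}\label{WEYL}
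In $\Cloc(\R^d\times\R^d)$,
\[
\hbar^{\frac{2d}3}\one_{(-\infty,E]}(\widehat H_\hbar)\big(x_0+\hbar^{2/3}u,x_0+\hbar^{2/3}v\big)=K_{\rm edge}(u,v)+\hbar^{1/3}Q_\hbar(u,v)+o(\hbar^{1/3}).
\]
If $x_0$ is not focal, then $Q_\hbar=0$. If $x_0$ is focal, put $y=\theta/\pi$, fix $0<\delta<1/3$, and let $\hbar\to0$ subject to $\operatorname{dist}(y,\Z)\ge\hbar^{1/3-\delta}$. Then
\[
Q_\hbar=\frac\pi T\Big[\Big(\frac12-y+\lfloor y\rfloor\Big)\Pi_0+\frac{(-1)^{\lfloor y\rfloor}}{2}\,\Pi_{R,\gamma}\Big].
\]
In particular, the remainder of \cite{DL} is $o(\hbar^{1/3})$ if and only if $x_0$ is not focal.
\end{theo}

\subsection{Application to nodal sets of random waves}
Suppose that $V\to+\infty$ at infinity, and let $\phi_j$ be a real orthonormal basis of eigenfunctions with eigenvalues $E_j$. For fixed $a<b$ and independent standard Gaussians $X_j$, consider the rescaled random wave
\[\Xi_\hbar(u):=\sum_{E_j\in E+\hbar[a,b]}X_j\,\phi_j(x_0+\hbar^{2/3}u).\]
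The nodal density found in \cite{HZZ} for random Hermite eigenfunctions is universal at non-focal points.

\begin{cor}\label{NODAL}
Let $x_0$ be non-focal, and put $\Omega_{ij}(u)=\pa_{u_i}\pa_{v_j}\log\Pi_0(u,v)|_{v=u}$. For every bounded Borel set $\mathcal O\subset\R^d$,
\[
\lim_{\hbar\to0}\mathbf E\,\mathcal H^{d-1}\big(\{\Xi_\hbar=0\}\cap\mathcal O\big)=(2\pi)^{-\frac{d+1}{2}}\int_{\mathcal O}\int_{\R^d}|\Omega(u)^{1/2}\xi|\,e^{-|\xi|^2/2}\,d\xi\,du .
\]
\end{cor}

\subsection{Outline of the proofs}
We first pair the rescaled kernels with test functions. The matrix elements of the propagator are then negligible, except within $O(\hbar^{1/3})$ of a return time. A non-focal return disperses the test function and contributes $O(\hbar^{r/6})$. At a focal return the rescaled propagator converges, up to a phase, to a unitary operator $J$ with $J^2=1$. This is proved in \S\ref{RETURNS}. In \S\ref{TUBE} we pass to sharp windows by positivity, and from test functions to $\Cloc$ by elliptic regularity. Focal points are constructed in \S\ref{CONSTR}. Theorems \ref{WEYL} and \ref{SHARP} are proved in \S\ref{WEYLSECT} and \S\ref{SHARPSECT}.

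\subsection*{Notation}
Except in the examples, we translate so that $x_0=0$ and $E=0$. Put $\ep=\hbar^{1/3}$ and $Wf(x)=\ep^{-d}f(x/\ep^2)$. Then $W$ is unitary, and we set
\begin{gather*}
L_\hbar:=\ep^{-2}W^*\widehat H_\hbar W=-\tfrac12\Delta+\ep^{-2}V(\ep^2u),\qquad L_0:=-\tfrac12\Delta+u_1,\\
\Lambda:=\ep^{-1}L_\hbar,\qquad U(t):=e^{-it\Lambda}.
\end{gather*}
Thus $K_{\hbar,I}$ is the kernel of $\ep^{-1}\one_I(\Lambda)$. We identify operators with their kernels, and write $\lan z\ran=(1+|z|^2)^{1/2}$ and $\widehat f(p)=\int e^{-i\lan u,p\ran}f(u)\,du$.

The letters $f,g$ denote functions in $\scal=\scal(\R^d)$. Implied constants are controlled by a Schwartz seminorm of each test function involved. In an estimate $O(\hbar^\infty)$, the seminorm may depend on the power of $\hbar$.

\section{Background}

\subsection{The Airy operator}
Put $\alpha(p)=p_1^3/6+p_1|p'|^2/2$ and $\widetilde f=e^{-i\alpha}\widehat f$. Since $\pa_{p_1}\alpha=|p|^2/2$, we have $\widetilde{L_0f}=i\pa_{p_1}\widetilde f$. So in this representation $e^{-i\tau L_0}$ is the translation $\widetilde f\mapsto\widetilde f(\cdot+\tau e_1)$. By the integral formula for $\Ai$,
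\begin{equation}\label{A}
\acal f(\sigma,q):=(2\pi)^{-\frac{d+1}{2}}\int_\R e^{i\sigma p_1}\widetilde f(p_1,q)\,dp_1=\int_{\R^d}\overline{\psi_q(u-\sigma e_1)}\,f(u)\,du .
\end{equation}
The map $\acal$ is unitary, preserves $\scal$, and turns $L_0$ into multiplication by $\sigma$. Hence
\begin{equation}\label{density}
\frac1{2\pi}\int e^{i\sigma\tau}\lan e^{-i\tau L_0}f,g\ran\,d\tau=\int\acal f(\sigma,q)\,\overline{\acal g(\sigma,q)}\,dq=\lan\Pi^{(0)}_\sigma f,g\ran,
\end{equation}
where $\Pi^{(0)}_\sigma(u,v):=\Pi_0(u-\sigma e_1,v-\sigma e_1)$. In particular $K_{\rm edge}=\one_{(-\infty,0]}(L_0)$.

Let $f\in C_0^\infty$, and let $\chi\in C_0^\infty$ equal $1$ near $0$. For bounded $\tau$, the function $\chi(\ep^2u)e^{-i\tau L_0}f$ solves $(i\pa_\tau-L_\hbar)w=O_{L^2}(\ep^2)$, because $\ep^{-2}V(\ep^2u)-u_1=O(\ep^2|u|^2)$ on its support. By Duhamel's formula, $U(\ep\tau)=e^{-i\tau L_\hbar}\to e^{-i\tau L_0}$ strongly, and
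\begin{equation}\label{duhamel}
\lan U(\ep\tau)f,g\ran=\lan e^{-i\tau L_0}f,g\ran+O(\ep^2|\tau|)\qquad(f,g\in C_0^\infty,\ \tau\text{ bounded}).
\end{equation}

\subsection{The propagator}
We use the standard fact that, for bounded times, $e^{-it\widehat H_\hbar/\hbar}$ is a semiclassical Fourier integral operator quantizing $\Phi^t$; see \cite[\S12]{MF} and \cite[Chapters 10, 11]{Zw}. In the rescaled variables it takes the following form. For a return time $t_0$, let $A$ and $B=B(t_0)$ be the derivatives of the position at time $t_0$ with respect to the initial position and momentum, at $(0,0)$.

\begin{lem}\label{FIO}
{\rm(i)} On compact sets of $t$ containing no return time, $\lan U(t)f,g\ran=O(\hbar^\infty)$.

\noindent{\rm(ii)} Let $t_0$ be a return time, and let $s\in\R$ be such that $A+sB$ is invertible. There is a real function $\varphi(t,x,\eta)\in C_0^\infty$ which near $(t_0,0,0)$ satisfies
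\begin{equation}\label{HJ}
\Phi^t(\varphi_\eta,\,\eta+s\varphi_\eta)=(x,\varphi_x),\qquad \varphi_t+\tfrac12|\varphi_x|^2+V(x)=0 .
\end{equation}
For each small neighborhood of $(t_0,0,0)$ there are $\delta_0>0$ and an amplitude $\amp(t,x,\eta;\hbar)$, supported in that neighborhood and smooth in all variables including $\hbar\in[-1,1]$, such that for $|t-t_0|\le\delta_0$
\begin{equation}\label{param}
U(t)f(u)=\int e^{\frac i\hbar\varphi(t,\ep^2u,\ep p)}\,\amp(t,\ep^2u,\ep p;\hbar)\,\widehat{f_s}(p)\,\frac{dp}{(2\pi)^d}+O_{L^2}(\hbar^\infty).
\end{equation}
Here $f_s=e^{-is\ep|u|^2/2}f$. If $s=0$, then $\varphi(t_0,0,0)=S(t_0):=\int_0^{t_0}|\xi(t,0)|^2dt$. In that case there is also an integer $\nu(t_0)$, the Maslov index, such that $e^{i\pi\nu(t_0)/2}\amp|_{\hbar=0}$ is real and equals $|\det\varphi_{x\eta}|^{1/2}$ near $(t_0,0,0)$.
\end{lem}

Indeed, $Wf$ is microlocalized at $(0,0)$, so (i) is propagation of the wave front set. Part (ii) is the generating function representation of $e^{-it\widehat H_\hbar/\hbar}e^{is|x|^2/2\hbar}$, applied to $Wf_s$.

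No condition on $V$ at infinity is needed here. Replace $V$ by a compactly supported potential that agrees with it near the relevant arc of the orbit. The resulting solution is $O(\hbar^\infty)$ in $H^1$ away from that arc. After a cutoff it solves the original equation up to $O_{L^2}(\hbar^\infty)$, and Duhamel's formula applies.

A suitable $s$ always exists. Since $d\Phi^{t_0}$ is symplectic, $AB^{\mathsf T}$ is symmetric, so $(A+iB)(A+iB)^*=AA^{\mathsf T}+BB^{\mathsf T}>0$. Hence $\det(A+sB)$ is a nonzero polynomial in $s$. If $B=0$ we take $s=0$. Differentiating \eqref{HJ} gives, at $(t_0,0,0)$,
\begin{equation}\label{jets}
\begin{gathered}
\varphi_t=0,\quad\varphi_x=\varphi_\eta=0,\quad\varphi_{tt}=0,\quad\varphi_{t\eta}=0,\\
\varphi_{tx}=-e_1,\qquad\varphi_{\eta\eta}=-(A+sB)^{-1}B .
\end{gathered}
\end{equation}

\section{Returns to the caustic point}\label{RETURNS}

\subsection{Dispersion at a non-focal return}

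\begin{lem}\label{DISP}
Let $t_0$ be a return time and $r_0=\operatorname{rank}B(t_0)$. For $t$ near $t_0$ and every $N$,
\[\lan U(t)f,g\ran=O\big(\ep^{r_0/2}\lan (t-t_0)/\ep\ran^{-N}\big).\]
\end{lem}

\begin{proof}
Put $\zeta=\ep^{-1}\varphi_x(t,0,0)$. By \eqref{jets}, $|\zeta|\ge|t-t_0|/2\ep$ for $t$ near $t_0$. Split the phase in \eqref{param} as
\begin{equation}\label{split}
\hbar^{-1}\varphi(t,\ep^2u,\ep p)=\hbar^{-1}\varphi(t,0,\ep p)+\lan\zeta,u\ran+\rcal(u,p),
\end{equation}
where
\[\rcal=\ep^{-1}\int_0^1\big\lan u,\;\varphi_x(t,z\ep^2u,\ep p)-\varphi_x(t,0,0)\big\ran\,dz .\]
Every $(u,p)$-derivative of $\rcal$ is $O(\lan(u,p)\ran^2)$, uniformly in $t$ and $\ep$. So $e^{i\rcal}\amp\,\widehat{f_s}\,\overline g$ is bounded in $\scal(\R^{2d})$. Integrating first in $u$, we obtain
\[
\lan U(t)f,g\ran=\int e^{i\vartheta(p)/\ep}\,h(p)\,dp+O(\hbar^\infty),\qquad\vartheta(p):=\ep^{-2}\varphi(t,0,\ep p),
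\]
where each Schwartz seminorm of $h$ is $O(\lan\zeta\ran^{-N})$ for all $N$.

It remains to gain the factor $\ep^{r_0/2}$ when $r_0\geq1$. We use the standard squaring argument \cite[Chapter VIII]{St}. By \eqref{jets}, after an orthogonal change of $p$ the upper left $r_0\times r_0$ block of $\varphi_{\eta\eta}(t_0,0,0)$ is invertible. Freeze the last $d-r_0$ variables. If the support of $\amp$ is small, the Hessian of $\vartheta$ in the remaining variables is close to this block on a convex set containing the support of $h$. All derivatives of $\vartheta$ of order at least $2$ are bounded. Now
\[
\Big|\int_{\R^{r_0}}e^{i\vartheta/\ep}h\,dp\Big|^2=\int_{\R^{r_0}}\int_{\R^{r_0}}e^{i(\vartheta(p+z)-\vartheta(p))/\ep}\,h(p+z)\overline{h(p)}\,dp\,dz .
\]
On the support of the integrand, the function $p\mapsto(\vartheta(p+z)-\vartheta(p))/|z|$ has gradient bounded below and bounded derivatives. Integration by parts therefore bounds the inner integral by $\lan z/\ep\ran^{-r_0-1}$ times the square of a seminorm of $h$. The $z$-integral gives $\ep^{r_0}$. The bound decays rapidly in the frozen variables, so we may take its square root and integrate in them.
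\end{proof}

\subsection{The propagator at a focal return}
Let $t_0$ be a focal time, possibly $0$. Define a matrix $D$, a quadratic map $X$ and a cubic form $c$ by
\begin{equation}\label{Dc}
\begin{gathered}
\xi(t_0,\eta)=D\eta+O(|\eta|^2),\qquad x(t_0,\eta)-x_0=X(\eta)+O(|\eta|^3),\\
c(\eta):=-\tfrac13\lan D\eta,X(\eta)\ran .
\end{gathered}
\end{equation}
Since $B(t_0)=0$, we have $AD^{\mathsf T}=\mathrm{Id}$, so $D$ is invertible. Let $J(t_0)$ be the unitary operator defined by
\begin{equation}\label{J}
\widehat{J(t_0)f}\,(Dp)=|\det D|^{-1/2}e^{ic(p)}\widehat f(p).
\end{equation}
It preserves $\scal$. It is real, that is, it commutes with complex conjugation, because $c$ is odd. Put $\theta(t_0)=S(t_0)/\hbar-\pi\nu(t_0)/2$.

\begin{lem}\label{FOCAL}
{\rm(i)} We have
\[e^{-i\theta(t_0)}U(t_0)f=J(t_0)f+\ep f_\ep+O_{L^2}(\hbar^\infty),\]
where the linear maps $f\mapsto f_\ep$ are equicontinuous on $\scal$.

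\noindent{\rm(ii)} If $f,g$ are real and $|\ep\tau|\le\delta_0$, then
\[e^{-i\theta(t_0)}\lan U(t_0+\ep\tau)f,g\ran=m_0(\tau)+\ep\,m_1(\tau)+O(\ep^2\lan\tau\ran^{-2}),\]
where $m_0,m_1\in\scal(\R)$ do not depend on $\ep$, and
\[m_0(\tau)=\lan e^{-i\tau L_0}J(t_0)f,g\ran,\qquad m_j(-\tau)=(-1)^j\,\overline{m_j(\tau)} .\]
\end{lem}

\begin{proof}
Give $t-t_0$, $x$, $\eta$ the weights $1,2,1$. By \eqref{jets} with $B=0$, the Taylor series of $\varphi-S(t_0)$ at $(t_0,0,0)$ begins with terms of weight $3$. Hence
\[\Psi(\ep,\tau,u,p):=\ep^{-3}\big(\varphi(t_0+\ep\tau,\ep^2u,\ep p)-S(t_0)\big)\]
is smooth for $\ep\in[-1,1]$. By Taylor's formula, $\pa_\ep^j\Psi$ and all its $(\tau,u,p)$-derivatives are $O(\lan(\tau,u,p)\ran^{3+j})$.

At $\ep=\tau=0$ we have $\Psi=\lan u,\varphi_{x\eta}p\ran+c_0(p)$ for some cubic form $c_0$, and $\varphi_{x\eta}=D$ by \eqref{HJ}. Also by \eqref{HJ}, $\varphi_\eta(t_0,x(t_0,\eta),\eta)=0$. The quadratic part of this identity is $D^{\mathsf T}X(\eta)+\nabla c_0(\eta)=0$. Pairing with $\eta$ gives $c_0=c$.

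(i) Let $\amp'=e^{i\pi\nu(t_0)/2}\amp$ and
\[J_\ep f(u):=(2\pi)^{-d}\int e^{i\Psi(\ep,0,u,p)}\,\amp'(t_0,\ep^2u,\ep p;\ep^3)\,\widehat f(p)\,dp .\]
Then $J_0=J(t_0)$. By \eqref{param}, it suffices to bound $\pa_\ep J_\ep f$ in $\scal$. A derivative $\pa_u^\beta\pa_\ep$ inserts a factor which, together with all its $p$-derivatives, grows polynomially of a degree depending only on $\beta$. So we only need to gain arbitrary powers of $\lan u\ran^{-1}$.

Write $\Psi=\Psi|_{p=0}+\lan\omega,p\ran+\rcal'$, where $\omega=\ep^{-2}\varphi_\eta(t_0,\ep^2u,0)$. On the support of the amplitude, $|\omega|$ is comparable to $|u|$, and $\ep|u|\le|u|^{1/2}$. Since $\varphi_{\eta\eta}(t_0,x,\eta)=O(|x|+|\eta|)$, every $p$-derivative of $\rcal'$ of positive order is $O(\lan u\ran^{1/2}\lan p\ran^2)$ there. For $|u|\geq1$, each integration by parts against $e^{i\lan\omega,p\ran}$ therefore gains $\lan u\ran^{-1/2}$. The powers of $\lan p\ran$ are absorbed by $\widehat f$.

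(ii) By \eqref{param}, the left side equals $m(\ep,\tau)+O(\hbar^\infty)$, where
\[m(\ep,\tau):=(2\pi)^{-d}\iint e^{i\Psi}\,\amp'(t_0+\ep\tau,\ep^2u,\ep p;\ep^3)\,\widehat f(p)\,g(u)\,dp\,du .\]
A derivative $\pa_\ep^j\pa_\tau^l$ inserts a factor whose $(u,p)$-derivatives grow polynomially in $(\tau,u,p)$, of a degree depending only on $j$ and $l$. We use \eqref{split} and integrate by parts in $u$. This gains $\lan\zeta\ran^{-N}\le C_N\lan\tau\ran^{-N}$ for every $N$. So $m$ is a smooth function of $\ep\in[-1,1]$ with values in $\scal(\R)$, and Taylor's formula gives the expansion. The term $O(\hbar^\infty)$ is absorbed in the remainder, since $|\tau|\le\delta_0/\ep$. The formula for $m_0$ follows from (i) and the strong convergence of $U(\ep\tau)$.

Replacing $\amp'$ by the real amplitude $\amp'|_{\hbar=0}$ changes $m$ by $O(\ep^3)$, so it does not affect $m_0$ or $m_1$. Now $\Psi(-\ep,-\tau,u,-p)=-\Psi(\ep,\tau,u,p)$ and $\widehat f(-p)=\overline{\widehat f(p)}$. After this replacement we therefore have $m(-\ep,-\tau)=\overline{m(\ep,\tau)}$, which gives the stated symmetry.
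\end{proof}

\subsection{The return involution}
Let $x_0$ be focal. From now on $D$ and $c$ refer to $t_0=T$, and we write
\[J:=J(T),\qquad G:=e^{-i\theta}U(T).\]

\begin{lem}\label{INV}
We have $J^2=1$, $D^2=\mathrm{Id}$ and $De_1=e_1$. Define $R$, $w$, $\gamma$ and $n$ by
\begin{equation}\label{Rgamma}
D(0,q)=(\lan w,q\ran,\,Rq),\qquad\gamma(q)=c(0,q)-\alpha(D(0,q)),\qquad n=(1,w/2).
\end{equation}
Then $(R,\gamma)$ is admissible, and
\begin{equation}\label{density1}
\frac1{2\pi}\int e^{i\sigma\tau}\lan e^{-i\tau L_0}Jf,g\ran\,d\tau=\lan\Pi^{(1)}_\sigma f,g\ran,
\end{equation}
where $\Pi^{(1)}_\sigma(u,v):=\Pi_{R,\gamma}(u-\sigma n,v-\sigma n)$. Moreover, for every $l\geq1$,
\begin{equation}\label{G2}
(G^2-1)^lf=\ep^lf_{l,\ep}+O_{L^2}(\hbar^\infty),\qquad f_{l,\ep}\text{ bounded in }\scal .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{FOCAL}(i), $G\to J$ strongly. Since $\Lambda$ is real, $G^{-1}f=\overline{G\overline f}$. Since $J$ is real, it follows that $G^{-1}\to J$ strongly as well. Thus $J^2=1$, and \eqref{G2} follows by iterating Lemma \ref{FOCAL}(i). Also $G$ commutes with $U(\ep\tau)$, so $J$ commutes with $e^{-i\tau L_0}$.

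By \eqref{J},
\[\widetilde{Jf}(Dp)=|\det D|^{-1/2}e^{i\Gamma(p)}\widetilde f(p),\qquad\Gamma(p):=c(p)+\alpha(p)-\alpha(Dp).\]
The relation $J^2=1$ forces $D^2=\mathrm{Id}$ and $\Gamma(Dp)=-\Gamma(p)$. Commutation with the translations $p\mapsto p+\tau e_1$ forces $De_1=e_1$ and $\pa_{p_1}\Gamma=0$. Hence $\Gamma(p_1,q)=\gamma(q)$. We conclude that $(R,\gamma)$ is admissible and that $\lan w,Rq\ran=-\lan w,q\ran$.

Formula \eqref{A} now gives
\[\acal(Jf)(\sigma,Rq)=e^{i\gamma(q)+i\sigma\lan w,q\ran}\acal f(\sigma,q).\]
Insert this in \eqref{density} and use $|\det R|=1$. The left side of \eqref{density1} is then given by the kernel
\[\int e^{i\gamma(q)+i\sigma\lan w,q\ran}\,\psi_{Rq}(u-\sigma e_1)\,\overline{\psi_q(v-\sigma e_1)}\,dq .\]
This equals $\Pi^{(1)}_\sigma(u,v)$, because $\lan w,q\ran=\lan w/2,q\ran-\lan w/2,Rq\ran$.
\end{proof}

We read the index in $\Pi^{(j)}_\sigma$ modulo $2$. Since $n_1=1$, we also have $\Pi_\sigma^{(0)}(u,v)=\Pi_0(u-\sigma n,v-\sigma n)$.

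For $j\in\Z$, the number $e^{i(\theta(jT)-j\theta)}$ does not depend on $\hbar$. Taking strong limits in $U(jT)=U(T)^j$ shows that it is the ratio of the real operators $J^j$ and $J(jT)$, so it equals $\pm1$. Therefore \emph{Lemma \ref{FOCAL}(ii) holds at $t_0=jT$ with $j\theta$ and $J^j$ in place of $\theta(t_0)$ and $J(t_0)$.}

\section{The tube region: Proof of Theorem \ref{MAIN}(a),(b)}\label{TUBE}

\subsection{Smooth windows}
Write $\check\rho(t)=\int e^{it\lambda}\rho(\lambda)\,d\lambda$. We call $\rho\in\scal(\R)$ \emph{band-limited} if $\check\rho$ has compact support.

\begin{prop}\label{SMOOTH}
Let $\rho$ be band-limited, let $\sigma=\ep\lambda$, and put
\[F(\lambda):=\ep^{-1}\lan\rho(\Lambda-\lambda)f,g\ran .\]
The following hold uniformly in $\lambda\in\R$ and $k\in\Z$.

\noindent{\rm(i)} $F(\lambda)=O(1)$.

\noindent{\rm(ii)} If $x_0$ is not focal, then $F(\lambda)=\check\rho(0)\lan\Pi^{(0)}_\sigma f,g\ran+O(\ep^{1/2})$.

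\noindent{\rm(iii)} If $x_0$ is focal and $\rho$ is real and even, then
\[F(\lambda_k)=\sum_{j\in\Z}(-1)^{jk}\,\check\rho(jT)\,\lan\Pi^{(j)}_{\sigma_k}f,g\ran+O(\hbar^\kappa).\]
\end{prop}

\begin{proof}
We may assume that $f$ and $g$ are real. We have
\[F(\lambda)=\frac1{2\pi\ep}\int\check\rho(t)\,e^{i\lambda t}\lan U(t)f,g\ran\,dt .\]
By Lemma \ref{FIO}(i), only small neighborhoods of finitely many return times matter. By Lemma \ref{DISP}, a non-focal return time contributes $O(\ep^{r_0/2})$, with $r_0\geq1$. By Lemma \ref{FOCAL}(ii), \eqref{density} and \eqref{density1}, the focal time $jT$ contributes
\begin{equation}\label{contrib}
e^{ij(\lambda T+\theta)}\Big[\check\rho(jT)\lan\Pi_\sigma^{(j)}f,g\ran+\frac\ep{2\pi}\int e^{i\sigma\tau}\mu_j(\tau)\,d\tau\Big]+O(\ep^2),
\end{equation}
where $\mu_j(\tau)=\tau\check\rho\,'(jT)m_0(\tau)+\check\rho(jT)m_1(\tau)$. If $x_0$ is not focal, only $j=0$ occurs, with prefactor $1$. This proves (i) and (ii).

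In (iii) the prefactor in \eqref{contrib} is $(-1)^{jk}$, and $\check\rho$ is real. Thus $\mu_j(-\tau)=-\overline{\mu_j(\tau)}$, so the integral in \eqref{contrib} is purely imaginary. But $F(\lambda_k)$ and the leading terms are real. Taking real parts leaves the error $O(\ep^2+\ep^{r/2})=O(\hbar^\kappa)$.
\end{proof}

Choose a band-limited $\rho\geq\one_{[0,1]}$ in (i), and sum over unit intervals. This gives
\begin{equation}\label{apriori}
\big\|\lan\Lambda-\lambda\ran^{-1}f\big\|^2=O(\ep)\qquad\text{uniformly in }\lambda\in\R .
\end{equation}

\subsection{From test functions to kernels}
We say that a family of operators $\mathcal K$ is \emph{weakly} $O(M)$, where $M=M(\hbar)$, if for each ball there are $C$ and $N$ such that
\[|\lan\mathcal Kf,g\ran|\le CM\,\|f\|_{C^N}\|g\|_{C^N}\]
for all smooth $f,g$ supported in the ball. Expanding test functions of $(u,v)$ in Fourier series, we see that the kernel is then locally $O(M)$ in $H^{-N'}$, where $N'$ depends only on $N$ and $d$.

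\begin{lem}\label{ELL}
Let $\beta$ be a Borel function, possibly depending on $\hbar$, and put $\beta_l(z)=\lan z\ran^l|\beta(z)|$. Suppose that each $\beta_l(L_\hbar)$ is a bounded operator and is weakly $O(M)$, with $N$ independent of $l$. Then the kernel of $\beta(L_\hbar)$ is $O(M)$ in $\Cloc$.
\end{lem}

\begin{proof}
Let $\lcal=(L_\hbar)_u+(L_\hbar)_v$. This operator on $\R^{2d}$ is uniformly elliptic, and its coefficients are bounded in $\Cloc$. Applying $\lcal^l$ to the kernel of $\beta(L_\hbar)$ gives the kernel of $(2L_\hbar)^l\beta(L_\hbar)$. By the Cauchy--Schwarz inequality, the latter is locally $O(M)$ in $H^{-N'}$. Interior elliptic estimates then bound the kernel of $\beta(L_\hbar)$ locally by $O(M)$ in $H^{2l-N'}$, for every $l$.
\end{proof}

If $|\ep\lambda|\le C$, then $\lan z\ran\le C'\lan z/\ep-\lambda\ran$. So \eqref{apriori} and Lemma \ref{ELL} show that, for every bounded and rapidly decreasing Borel function $\beta$,
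\begin{equation}\label{bounded}
\ep^{-1}\beta(\Lambda-\lambda)\text{ is bounded in }\Cloc,\quad\text{uniformly for }|\ep\lambda|\le C .
\end{equation}
The bound depends only on the suprema of the functions $\lan\cdot\ran^l|\beta|$.

\subsection{Non-focal points}\label{NONFOCAL}

\begin{proof}[Proof of Theorem \ref{MAIN}(a)]
It suffices to consider sequences $\hbar\to0$ along which $a$, $b$ and $\sigma$ converge. Let $\sigma_0$ be the limit of $\sigma$. For $f\in C_0^\infty$, define positive measures on $\R$ by
\[\mu_\hbar(I)=\ep^{-1}\lan\one_I(\Lambda-\lambda)f,f\ran .\]
By \eqref{apriori}, their masses on unit intervals are uniformly bounded. So every subsequence has a vague limit point, which is a tempered measure, and the convergence extends to Schwartz test functions. Band-limited functions are dense in $\scal(\R)$. Proposition \ref{SMOOTH}(ii) therefore identifies every limit point as $\lan\Pi^{(0)}_{\sigma_0}f,f\ran$ times Lebesgue measure. This measure has no atoms, so
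\[\mu_\hbar([a,b])-(b-a)\lan\Pi^{(0)}_{\sigma}f,f\ran\to0 .\]
By \eqref{bounded}, the kernels $K_{\hbar,\lambda+[a,b]}$ are precompact in $\Cloc$. By polarization, we have just identified their only limit point.
\end{proof}

The same argument gives
\begin{equation}\label{vague}
\ep^{-1}\beta(\Lambda)\to\Big(\int\beta\Big)\,\Pi_0\quad\text{in }\Cloc
\end{equation}
for every bounded, rapidly decreasing and piecewise continuous $\beta$.

\subsection{Focal points}

\begin{proof}[Proof of Theorem \ref{MAIN}(b)]
By \eqref{lattice}, $G^2=e^{-2iT(\Lambda-\lambda_k)}$ for every $k$. Hence
\begin{equation}\label{sin}
|G^2-1|=2\,|\sin T(\Lambda-\lambda_k)| .
\end{equation}
If $I$ is at distance at least $\hbar^{1/3-\delta}=\ep\hbar^{-\delta}$ from $\{\lambda_k\}$, then \eqref{sin} and \eqref{G2} give, for every $l$,
\[\|\one_I(\Lambda)f\|\le C_l\,(\ep\hbar^{-\delta})^{-l}\,\|(G^2-1)^lf\|=O(\hbar^{l\delta}).\]
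Since $\ep I$ stays bounded, Lemma \ref{ELL} yields $K_{\hbar,I}=O(\hbar^\infty)$ in $\Cloc$.

We prove \eqref{mainb} first in the weak sense. Take a real, even, band-limited $\rho_1$ with $\rho_1(0)=1$, and put
\[\rho(z)=\Big(\frac{\sin Tz}{Tz}\Big)^2\rho_1(z).\]
Then $\rho$ is band-limited, $\rho(0)=1$, and $\rho(\pi l/T)=0$ for integers $l\neq0$. Poisson's formula
\begin{equation}\label{poisson}
\sum_{j\in\Z}\check\rho(jT)e^{-ijTz}=\frac{2\pi}T\sum_{l\in\Z}\rho\Big(z+\frac{2\pi l}T\Big),
\end{equation}
taken at $z=0$ and at $z=\pi/T$, shows that the sums of $\check\rho(jT)$ over even $j$ and over odd $j$ both equal $\pi/T$. So by Proposition \ref{SMOOTH}(iii),
\[\ep^{-1}\rho(\Lambda-\lambda_k)-\frac\pi T\big(\Pi^{(0)}_{\sigma_k}+(-1)^k\Pi^{(1)}_{\sigma_k}\big)\quad\text{is weakly }O(\hbar^\kappa).\]
Next,
\[\big|\rho(z)-\one_{[-\pi/2T,\,\pi/2T)}(z)\big|\le C\lan z\ran^{-2}\sin^2Tz .\]
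Replacing $\rho(\Lambda-\lambda_k)$ by $\one_{I_k}(\Lambda)$ therefore changes the matrix element by at most
\[C\ep^{-1}\big\|\lan\Lambda-\lambda_k\ran^{-1}(G^2-1)f\big\|\,\big\|\lan\Lambda-\lambda_k\ran^{-1}(G^2-1)g\big\| .\]
This is $O(\ep^2)$ by \eqref{G2} and \eqref{apriori}. Thus
\[\mathcal E:=K_{\hbar,I_k}-\frac\pi T\big(\Pi^{(0)}_{\sigma_k}+(-1)^k\Pi^{(1)}_{\sigma_k}\big)\quad\text{is weakly }O(\hbar^\kappa).\]

To obtain the same rate in $\Cloc$, we find an elliptic equation for $\mathcal E$. Applying $L_\hbar-\sigma_k$ to $K_{\hbar,I_k}$ in either variable gives the kernel of $(\Lambda-\lambda_k)\one_{I_k}(\Lambda)$. On $I_k$ we have $|z-\lambda_k|\le C|\sin T(z-\lambda_k)|$. So by \eqref{sin}, \eqref{G2} and \eqref{apriori},
\[\big\lan|\Lambda-\lambda_k|\one_{I_k}(\Lambda)f,f\big\ran\le C\,\|\one_{I_k}(\Lambda)(G^2-1)f\|\,\|\one_{I_k}(\Lambda)f\|=O(\ep^2).\]
By Lemma \ref{ELL}, that kernel is $O(\ep^2)$ in $\Cloc$. By \eqref{bounded}, so is $(L_\hbar-L_0)K_{\hbar,I_k}$. Finally, $L_0\psi_q=0$, so $L_0-\sigma$ annihilates $\Pi^{(j)}_\sigma$ in each variable. Therefore
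\[\big((L_0)_u+(L_0)_v-2\sigma_k\big)\mathcal E=O(\ep^2)\quad\text{in }\Cloc .\]
Since $\ep^2\le\hbar^\kappa$, interior elliptic estimates give $\mathcal E=O(\hbar^\kappa)$ in $\Cloc$. This is \eqref{mainb}.
\end{proof}

\subsection{Proofs of Corollaries \ref{CRIT} and \ref{NODAL}}

\begin{proof}[Proof of Corollary \ref{CRIT}]
Let $x_0$ be focal and $b-a<\pi/T$. Since $S>0$, there is a sequence $\hbar\to0$ along which $[a,b]$ stays at a fixed distance from $\{\lambda_k\}$. Along it $K_{\hbar,[a,b]}\to0$, so \eqref{maina} fails. The converse is Theorem \ref{MAIN}(a).

For the second statement, cut $[a,b]$ into unit intervals if $x_0$ is not focal, and into intervals $I_k\cup I_{k+1}$ if it is. By Theorem \ref{MAIN}, each piece contributes its length times $\Pi_0+o(1)$, uniformly. The two end pieces contribute $O(1)$ by \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NODAL}]
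The covariance of $\Xi_\hbar$ is a constant multiple of $K_{\hbar,[a,b]}$. For each $u$, the $d+1$ functions $q\mapsto\psi_q(u)$ and $q\mapsto\pa_{u_j}\psi_q(u)$ are linearly independent. So the $1$-jet covariance matrix of $\Pi_0$ is positive definite. By \eqref{maina}, the same holds for $K_{\hbar,[a,b]}$ on $\overline{\mathcal O}$ when $\hbar$ is small. The Kac--Rice formula \cite[Chapter 6]{AW} then expresses the expected nodal volume by the stated integral, with $K_{\hbar,[a,b]}$ in place of $\Pi_0$. Now use \eqref{maina} in $C^2$.
\end{proof}

\section{Construction of focal points: Proof of Theorem \ref{MAIN}(c)}\label{CONSTR}

We first show that the kernel determines the pair. Suppose that $h\in L^2(\R^{d-1})$ and $\int h(q)\psi_q(v)\,dq=0$ for all $v$. Fourier inversion in $v'$ gives $h(q)\Ai(2^{1/3}(v_1+|q|^2/2))=0$ almost everywhere, so $h=0$. Thus the functions $q\mapsto\overline{\psi_q(v)}$ span a dense subspace of $L^2(\R^{d-1})$. It follows that \eqref{twisted} determines the unitary operator $h\mapsto(e^{i\gamma}h)\circ R$, and hence $(R,\gamma)$.

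Now fix an admissible pair. We take $E=1/2$, $x_0=e_1$ and
\[V(x)=\tfrac12x_1^2+\tfrac12\lan M(x_1)x',x'\ran+F(x_1;x')+|x'|^4 .\]
Here $M$ is a symmetric matrix and $F$ is a cubic form in $x'$. Both will be smooth in $x_1$ and independent of $x_1$ outside a compact subset of $(-1,1)$. Then $V\to+\infty$ at infinity and $\nabla V(x_0)=e_1$. The orbit of $(x_0,0)$ is $x(t)=(\cos t,0)$, with least period $2\pi$. Moreover $B(t)=\diag(\sin t,Y(t))$, where
\begin{equation}\label{jacobi}
\ddot Y=-M(\cos t)\,Y,\qquad Y(0)=0,\quad\dot Y(0)=\mathrm{Id}.
\end{equation}

\subsection{The involution}
Write $R=P^{-1}R_0P$, with $R_0$ diagonal and $\det P>0$. Let $\Omega_0$ be diagonal, with entry $1$ where $R_0$ has entry $1$, and entry $1/2$ where $R_0$ has entry $-1$. Then $Y_0(t)=\Omega_0^{-1}\sin(t\Omega_0)$ lies in $GL^+(d-1,\R)$ for $0<t<\pi$, and
\[Y_0(2\pi-t)=-Y_0(t)R_0 .\]

Call a smooth path $Y$ in $GL^+$ \emph{symmetric} if $\dot YY^{-1}$ is a symmetric matrix at all times. This property is preserved by reparametrization. It holds for $Y_0$, for $Y_0P$, and for $t\mapsto e^{t\Sigma}P'$ whenever $\Sigma$ is a symmetric matrix and $P'\in GL^+$. Symmetric matrices generate the Lie algebra $\mathfrak{gl}(d-1,\R)$, so their exponentials generate the connected group $GL^+$. We can therefore join $Y_0(\pi/3)$ to $Y_0(2\pi/3)P$ by finitely many arcs of the last type. Reparametrize so that the path is stationary near each junction. This gives a symmetric path $Y$ on $(0,\pi)$, equal to $Y_0$ near $0$ and to $Y_0P$ near $\pi$.

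Put $\Sigma(t)=\dot YY^{-1}$ and $M(\cos t)=-\dot\Sigma-\Sigma^2$ for $0<t<\pi$. Then $M$ is symmetric and equals $\Omega_0^2$ near $x_1=\pm1$. We extend it by this constant. The path $Y$ solves \eqref{jacobi} on $(0,\pi)$, and we continue it as a solution. Near $t=\pi$ it equals $Y_0P$, so there
\begin{equation}\label{reflect}
Y(2\pi-t)=-Y(t)R .
\end{equation}
Both sides solve the same equation, so \eqref{reflect} holds for all $t$. Hence $Y(2\pi)=0$ and $\dot Y(2\pi)=R$. Thus $x_0$ is focal, with $T=2\pi$ and $D=\diag(1,R)$.

\subsection{The cubic form}
For the initial momentum $(0,q)$ we have $x_1=\cos t+O(|q|^2)$ and $x'=Yq+Z+O(|q|^3)$, where
\[\ddot Z+M(\cos t)Z=-\nabla_{x'}F(\cos t;Yq),\qquad Z(0)=\dot Z(0)=0 .\]
The derivative of $\lan\dot Z,Yq\ran-\lan Z,\dot Yq\ran$ is $-3F(\cos t;Yq)$. Integrating, and using \eqref{Dc} and \eqref{reflect}, we get
\begin{align*}
c(0,q)=-\tfrac13\lan Rq,Z(2\pi)\ran&=-\int_0^{2\pi}F(\cos t;Y(t)q)\,dt\\
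&=-\int_0^\pi\big[F(\cos t;Y(t)q)-F(\cos t;Y(t)Rq)\big]\,dt .
\end{align*}
Choose $\chi\in C_0^\infty(0,\pi)$ with integral $1$, and set
\[F(\cos t;x')=-\tfrac12\chi(t)\,\gamma(Y(t)^{-1}x').\]
Then $c(0,q)=\frac12(\gamma(q)-\gamma(Rq))=\gamma(q)$. Since $\alpha(0,Rq)=0$, the pair defined by \eqref{Rgamma} is the given one. \qed

\section{The spectral function: Proof of Theorem \ref{WEYL}}\label{WEYLSECT}

The left side in Theorem \ref{WEYL} is the kernel of $\one_{(-\infty,0]}(\Lambda)$. Take a real, even, band-limited $\rho$ with $\check\rho=1$ near $0$. We choose the support of $\check\rho$ inside $(-\delta_0,\delta_0)$, where $\delta_0$ belongs to the focal time $0$ and is smaller than every positive return time. Put
\[\Theta(z)=\int_z^\infty\rho,\qquad\beta=\one_{(-\infty,0]}-\Theta .\]
The function $\beta$ is bounded and rapidly decreasing. Away from $0$ it is odd and satisfies $\beta'=\rho$.

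\subsection{The smooth part}
We claim that
\begin{equation}\label{smoothpart}
\Theta(\Lambda)=K_{\rm edge}+O(\ep^{3/2})\quad\text{in }\Cloc .
\end{equation}
Let $f,g\in C_0^\infty$ be real, and let $m_0(\tau)=\lan e^{-i\tau L_0}f,g\ran$. By the spectral theorem,
\begin{align*}
\lan\Theta(\Lambda)f,g\ran&=\tfrac12\lan f,g\ran+\frac1{2\pi}\,\mathrm{p.v.}\!\int\check\rho(\ep\tau)\lan U(\ep\tau)f,g\ran\,\frac{d\tau}{i\tau},\\
\lan K_{\rm edge}f,g\ran&=\tfrac12\lan f,g\ran+\frac1{2\pi}\,\mathrm{p.v.}\!\int m_0(\tau)\,\frac{d\tau}{i\tau}.
\end{align*}
For $|\tau|\le1$ we compare the integrands by \eqref{duhamel}. For $1\le|\tau|\le\delta_0/\ep$ we use Lemma \ref{FOCAL}(ii) at $t_0=0$, where $m_1=0$ by \eqref{duhamel}. Since $m_0\in\scal(\R)$, the factor $\check\rho(\ep\tau)$ multiplying $m_0$ may be replaced by $1$, with error $O(\ep^2)$. So $\Theta(\Lambda)-K_{\rm edge}$ is weakly $O(\ep^2)$.

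Next, $V$ is smooth, bounded below and zero at the origin, so $\ep^{-2}V(\ep^2u)\ge-C|u|$ on $\R^d$. By the Feynman--Kac formula,
\[0\le e^{-L_\hbar}(u,v)\le(2\pi)^{-d/2}\,\mathbf E\exp\big(C\sup\nolimits_{0\le t\le1}|\mathsf b_t|\big),\]
where $\mathsf b$ is a Brownian bridge from $u$ to $v$. The right side is locally bounded and independent of $\hbar$. Since $\lan z\ran^l|\Theta(z/\ep)|\le C_l(1+e^{-z})$, Lemma \ref{ELL} shows that $\Theta(\Lambda)$ is bounded in $\Cloc$. Interpolating between this bound and the weak $O(\ep^2)$ bound gives \eqref{smoothpart}.

\subsection{The oscillating part}
It remains to show that $\ep^{-1}\beta(\Lambda)=Q_\hbar+o(1)$ in $\Cloc$. If $x_0$ is not focal, this is \eqref{vague}, since $\int\beta=0$.

Let $x_0$ be focal, so that $\lambda_k=\pi(k-y)/T$. By \eqref{bounded}, the intervals $I_k$ with $|\lambda_k|>N$ contribute a term that tends to $0$ as $N\to\infty$, uniformly in $\hbar$. In each remaining $I_k$, Theorem \ref{MAIN}(b) shows that only the $\hbar^{1/3-\delta/2}$-neighborhood of $\lambda_k$ matters. By the assumption on $y$, this neighborhood does not contain $0$, so $\beta=\beta(\lambda_k)+o(1)$ on it. Hence \eqref{mainb} gives
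\[\ep^{-1}\beta(\Lambda)=\frac\pi T\big(S_0(y)\,\Pi_0+S_1(y)\,\Pi_{R,\gamma}\big)+o(1),\]
where
\[S_j(y):=\sum_{k\in\Z}(-1)^{jk}\beta\big(\pi(k-y)/T\big).\]
By \eqref{poisson}, $\sum_l\rho(z+2\pi l/T)=T/2\pi$ for all $z$. Therefore $S_0'=-1$ and $S_1'=0$ away from the integers. The function $S_0$ is $1$-periodic, and $S_0(1/2)=0$ because $\beta$ is odd. The function $S_1$ satisfies $S_1(y+1)=-S_1(y)$ and jumps by $1$ at $y=0$. So
\[S_0(y)=\tfrac12-y+\lfloor y\rfloor,\qquad S_1(y)=\tfrac12(-1)^{\lfloor y\rfloor},\]
as claimed.

Finally, the values of $Q_\hbar$ for $y\in\frac14+2\Z$ and for $y\in\frac34+2\Z$ differ by $\frac\pi{2T}\Pi_0\ne0$. Both occur for arbitrarily small $\hbar$. Hence $Q_\hbar$ does not tend to $0$ at a focal point. \qed

\section{Harmonic oscillators: Proof of Theorem \ref{SHARP}}\label{SHARPSECT}

In this section $V=\frac12(x_1^2+\omega^2|x'|^2)$, $E=1/2$ and $x_0=e_1$. The return times are $2\pi\Z$, and
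\[B(t)=\diag(\sin t,\ \omega^{-1}\sin(\omega t)\,\mathrm{Id}).\]

\begin{proof}[Proof of {\rm(a)}]
Let $\omega=1$. Then $\Phi^{2\pi}$ is the identity, so $T=2\pi$, $S=\pi$ and $J=1$. The operator $U(2\pi)=(-1)^de^{i\pi/\hbar}$ is a scalar. So $G$ is a scalar independent of $\hbar$, and therefore $G=J=1$. Thus the spectrum of $\Lambda$ lies in $\{\lambda_k:k\text{ even}\}$.

Take $\hbar=(2N+d)^{-1}$, so that $0$ is an eigenvalue, and let $K=K_{\hbar,\{0\}}$. Here $L_\hbar=L_0+\ep^2|u|^2/2$ exactly. From $L_\hbar K=0$ and $L_0\Pi_0=0$ we get
\[L_0\big(\ep^{-2}(K-\Pi_0)\big)=-\tfrac12|u|^2K\longrightarrow-\tfrac12|u|^2\Pi_0\ne0 .\]
So $K-\Pi_0$ is not $o(\ep^2)$, even in the sense of distributions.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $\omega=1/4$ and $d=r+1$. Then $T=4\pi$, and $B$ has rank $r$ at every non-focal return time. As above, $G^2$ is a scalar independent of $\hbar$. So $G^2=1$, and the spectrum of $\Lambda$ lies in $\{\lambda_k\}$. Take $\check\rho\in C_0^\infty(\pi,3\pi)$ with $\check\rho(2\pi)=1$. For $f\in C_0^\infty$,
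\begin{equation}\label{test}
\ep^{-1}\lan\rho(\Lambda)f,f\ran=\sum_k\rho(\lambda_k)\lan K_{\hbar,I_k}f,f\ran .
\end{equation}
The terms with $|\sigma_k|>1$ sum to $O(\hbar^\infty)$, by \eqref{apriori}. If each $K_{\hbar,I_k}$ is replaced by its main term from \eqref{mainb}, the whole sum is $O(\hbar^\infty)$. This follows from Poisson's formula, because $\check\rho$ vanishes near $T\Z$ and $\sigma\mapsto\lan\Pi^{(j)}_\sigma f,f\ran$ is a Schwartz function. A uniform remainder $o(\ep^{r/2})$ in \eqref{mainb} would therefore make \eqref{test} $o(\ep^{r/2})$.

Now take $f=f_1(u_1)f_2(u')$. In the first variable the propagator at time $2\pi$ is a scalar. In the other variables, Mehler's formula shows that the rescaled kernel at time $2\pi+\ep\tau$ is a fixed unimodular constant times $(\ep/8\pi)^{r/2}(1+o(1))$, locally uniformly. So for some $z_\hbar$ with $|z_\hbar|=1$, independent of $\tau$,
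\[z_\hbar\,\ep^{-r/2}\lan U(2\pi+\ep\tau)f,f\ran\to(8\pi)^{-r/2}\Big|\int f_2\Big|^2\big\lan e^{-i\tau(-\pa_1^2/2+u_1)}f_1,f_1\big\ran .\]
By Lemma \ref{DISP} and dominated convergence, $\ep^{-r/2}$ times the modulus of \eqref{test} tends to
\[(8\pi)^{-r/2}\Big|\int f_2\Big|^2\,\Big|\int2^{1/3}\Ai(2^{1/3}u_1)f_1(u_1)\,du_1\Big|^2 .\]
This is nonzero for suitable $f_1$ and $f_2$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
For each integer $N\geq1$, choose $\hbar_N<1/(4N)$ with $\varrho(\hbar_N)<N^{-2}$. Consider the set of $\omega\in(1,2)$ such that
\[\operatorname{dist}(\omega,N^{-1}\Z)<\hbar_N/(4N)\quad\text{for infinitely many }N .\]
It is a dense $G_\delta$, so it contains an irrational $\omega$. For this $\omega$ the point $x_0$ is not focal.

Up to a common shift, the eigenvalues of $\Lambda$ are the numbers $l_1+\omega l_2$ with integers $l_1,l_2\ge0$. Those lying in $[0,2]$ have $l_2\le1/\hbar$. So for $\hbar=\hbar_N$ with $N$ as above, they lie within $1/(4N)$ of a coset of $N^{-1}\Z$. Hence some interval $[a,b]\subset[0,2]$ of length $1/(3N)$ contains no eigenvalue. For this interval, the remainder in \eqref{maina} at $u=v=0$ has modulus $\Pi_0(0,0)/(3N)$. This exceeds $N\varrho(\hbar_N)\,\Pi_0(0,0)/3$.
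\end{proof}

\end{document}
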